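# Exact single-shot optical image transfer through waveguide arrays via designed on-site energies

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a protocol that sends an $n\times n$ image, in one shot, through a straight square array of uniformly coupled waveguides. The model is that of Anderson image transfer, with coupling $J$ and on-site energies in a window of width $d$, but the energies are designed instead of drawn at random. At $d=20J$ and length $t=10/J$, random disorder has been reported to give a structural similarity near $0.8$ after 100 samples. At the same parameters we prove a relative error below $10^{-3}$ for every image of every size, and a structural similarity above $0.99$ for every $150\times150$ image. The same window allows exact transfer at a length linear in $n$. For $d\ge100J$ and $n\ge16$ we obtain exact transfer at length $4\pi n/d$, while no choice of energies achieves it below $4\pi(n-1)/(d+8J)$. At shorter lengths the error is exponentially small in $dt$, uniformly in $n$, with an exponent that is asymptotically optimal within a factor of two.

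## 1. Introduction

An imaging bundle assigns one waveguide to each pixel. High resolution requires dense packing, and the resulting evanescent coupling blurs the image. A well-known remedy is Anderson localization [1], which confines light in arrays with random on-site energies [2] and has been used to carry images through fibers [3].

Palaiodimopoulos et al. [4] proposed two protocols based on this effect. Anderson Image Transfer (AIT) averages the output magnitudes of $R$ disordered arrays. Its cyclic version (CAIT) averages $R$ permuted transmissions through one array. For a $150\times150$ test image with $d=20J$, $t=10/J$ and $R=100$, their simulations give a structural similarity (SSIM) close to $0.8$. Their magnitude overlap is about $0.88$ and does not improve with $R$.

Random energies need not be the best ones. Berkane and Ashhab [5] recently optimized the energies of small square lattices numerically and found much stronger localization, with a small residual leakage. On-site energies have also been optimized for state transfer in chains [6]. Exact self-imaging is known when other resources are allowed:

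- engineered non-uniform couplings [7, 8];
- curved waveguides [9];
- a segmented section that flips phases halfway along the array [10], a method that on-site disorder destroys [11];
- Bloch oscillations [12], which need an energy window that grows with $n$ and are spoiled by the edges of a finite array [8].

To our knowledge, exact transfer has not been obtained with static, uniform couplings and an energy window independent of $n$.

In this paper we obtain it, and we determine the shortest possible length up to a factor that tends to one for large $d/J$ and $n$. We prescribe a commensurate spectrum and solve for the on-site energies. Classical solvability conditions for this inverse problem require eigenvalue gaps comparable to the coupling [13], whereas our gaps shrink like $1/n$. The way around this is to place close eigenvalues on distant sites. That idea is due to Craig [14] and Pöschel [15], who applied it to infinite lattices at sufficiently weak coupling by a KAM iteration. We prove a criterion for finite chains, edges included, with a constant good enough to reach $d=20J$. All results are analytical, and no simulations are used.

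## 2. Method

### 2.1 Image encoding

We use the amplitude encoding of [4]. An $n\times n$ image, $n\ge2$, with grey values $c_{xy}\in[0,255]$ becomes the unit vector
$$|\psi\rangle=\frac1N\sum_{x,y}c_{xy}|x,y\rangle,\qquad N=\Big(\sum_{x,y}c_{xy}^2\Big)^{1/2}\le255\,n .$$
The received image is $N$ times the vector of output magnitudes.

### 2.2 Lattice model and time evolution

The array is a square lattice with open boundaries and Hamiltonian
$$\mathbf H=\sum_l\epsilon_l|l\rangle\langle l|+J\sum_{\langle l,l'\rangle}|l\rangle\langle l'|,\qquad |\epsilon_l|\le d/2, \tag{1}$$
where $l=(x,y)$, $J>0$, and the second sum runs over ordered pairs of neighbors. Propagation over a length $t$ applies $\mathbf U=e^{-\mathrm i\mathbf Ht}$. We set $J=1$ in the constructions.

Let $\mathbf h$ be the $n\times n$ tridiagonal matrix with diagonal $v_1,\dots,v_n$ and all off-diagonal entries equal to $1$. Suppose its eigenvalues $\lambda_k$ lie in $[0,L]$. We take
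$$\epsilon_{xy}=v_x+v_y-L,\qquad\text{so that}\qquad \mathbf H=\mathbf h\otimes\mathbf 1+\mathbf 1\otimes\mathbf h-L. \tag{2}$$
The matrix $\mathbf h(L-\mathbf h)$ is positive semidefinite, and $(\mathbf h^2)_{kk}\ge v_k^2+1$. Hence $v_k(L-v_k)\ge1$, which gives
$$|\epsilon_{xy}|\le\sqrt{L^2-4}. \tag{3}$$
The eigenvalues of $\mathbf H$ are $\lambda_k+\lambda_m-L$. If every $\lambda_k$ lies in $\frac{2\pi}{t}\mathbb Z+[0,\eta]$, all eigenphases of $\mathbf U$ lie in an arc of length $2t\eta$. Then, for some phase $\varphi$,
$$\|\mathbf U-e^{\mathrm i\varphi}\|\le t\eta \tag{4}$$
in operator norm. For $\eta=0$ the transfer is exact.

### 2.3 Prescribing the spectrum

Let $\lambda_1,\dots,\lambda_n$ be distinct real numbers, listed in any order. For $i\le j<k$ put
$$T_{ijk}=|\lambda_k-\lambda_i|\prod_{i<m\le j}|\lambda_i-\lambda_m|\prod_{j<m<k}|\lambda_k-\lambda_m|,\qquad S=\max_{1\le j<n}\ \sum_{i\le j<k}T_{ijk}^{-2}. \tag{5}$$

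**Lemma 1.** *If $S\le0.15$, there are real $v_1,\dots,v_n$ for which $\mathbf h$ has eigenvalues $\lambda_1,\dots,\lambda_n$.*

*Proof.* Give the point $\lambda_k$ a weight $w_k>0$. Let $\tau_j$ be the Gram determinant of $1,\lambda,\dots,\lambda^{j-1}$ for this measure, with $\tau_0=1$. In the basis of orthonormal polynomials, multiplication by $\lambda$ is a real symmetric tridiagonal matrix. Its eigenvalues are the $\lambda_k$, and its $j$-th off-diagonal entry is $\sqrt{\tau_{j-1}\tau_{j+1}}/\tau_j$ [16]. It therefore suffices to find weights with $\tau_1=\dots=\tau_n=1$.

For $z\in[0,\frac14]^{n-1}$ and $z_0=z_n=0$, set
$$w_k=e^{z_{k-1}-z_k}\prod_{m<k}(\lambda_k-\lambda_m)^{-2}. \tag{6}$$
This normalization is that of the bidiagonal coordinates of Leite, Saldanha and Tomei [17].

Fix $j<n$, and let $P_1,\dots,P_j$ be the Lagrange polynomials for the nodes $\lambda_1,\dots,\lambda_j$. Define the matrix $A_j$ by
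$$(A_j)_{ki}=\sqrt{w_k/w_i}\;P_i(\lambda_k),\qquad i\le j<k .$$
The Gram matrix of the polynomials $P_i/\sqrt{w_i}$ is $\mathbf 1+A_j^TA_j$. Changing from this basis to the monomials gives
$$\tau_j=\prod_{m<i\le j}(\lambda_i-\lambda_m)^2\ \prod_{i\le j}w_i\ \det(\mathbf 1+A_j^TA_j)=e^{\Phi_j(z)-z_j},$$
where $\Phi_j(z)=\ln\det(\mathbf 1+A_j^TA_j)$. For $j=n$ the last determinant is absent, so $\tau_n=e^{-z_n}=1$. It remains to solve $z=\Phi(z)$.

Inserting (6) and cancelling common factors yields
$$(A_j)_{ki}^2=e^{z_{k-1}-z_k-z_{i-1}+z_i}\,T_{ijk}^{-2}\le\sqrt e\;T_{ijk}^{-2}.$$
Thus $0\le\Phi_j\le\operatorname{tr}A_j^TA_j\le0.15\sqrt e<\frac14$, and $\Phi$ maps the cube into itself.

Write $A=A_j$. For $k>j$ and $i\le j$,
$$\frac{\partial\Phi_j}{\partial\ln w_k}=\big[A(\mathbf 1+A^TA)^{-1}A^T\big]_{kk},\qquad \frac{\partial\Phi_j}{\partial\ln w_i}=-\big[(\mathbf 1+A^TA)^{-1}A^TA\big]_{ii}.$$
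The absolute values of all these derivatives sum to at most $2\operatorname{tr}A^TA$. A change $\Delta z$ moves each $\ln w_k$ by at most $2\|\Delta z\|_\infty$. So $\Phi$ has Lipschitz constant at most $4\cdot0.15\sqrt e<0.99$ in the maximum norm, and the iteration $z\mapsto\Phi(z)$ converges to a fixed point. ∎

### 2.4 Ordering the levels

To make $S$ small we need orderings in which nearby sites receive distant levels. For a Fibonacci number $q=F_\nu\ge3$, let $\rho_q(k)\in\{0,\dots,q-1\}$ be the residue of $F_{\nu-1}k$ modulo $q$. Part (a) below is the classical separation property of Fibonacci lattices [18].

**Lemma 2.** *(a) If $k\not\equiv m\pmod q$, then $|\rho_q(k)-\rho_q(m)|\ge q/(3|k-m|)$.*

*(b) For every $p\ge3$ there is a $p$-periodic map $\sigma:\mathbb Z\to\{0,\dots,p-1\}$, bijective on each period, with $|\sigma(k)-\sigma(m)|\ge p/(6|k-m|)$ whenever $k\not\equiv m\pmod p$.*

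*Proof.* (a) Put $\ell=k-m$ and $\theta=F_{\nu-1}/q\le\frac23$. Write $u=\rho_q(k)-\rho_q(m)=q(\theta\ell-y)$ with $y\in\mathbb Z$. Both $\ell$ and $u$ are nonzero integers. Cassini's identity says $|\theta^2+\theta-1|=q^{-2}$, and the integer $y^2+y\ell-\ell^2$ is nonzero. Substituting $y=\theta\ell-u/q$ gives
$$1\le\frac{\ell^2+u^2}{q^2}+\frac73\,\frac{|\ell u|}{q}.$$
If $|\ell u|<q/3$, then $\ell^2+u^2\le\ell^2u^2+1<q^2/9+1$. The right side is then less than $\frac19+\frac19+\frac79=1$, a contradiction.

(b) Let $q=F_\nu$ be the least Fibonacci number with $q\ge p$. Delete from the sequence $\rho_q$ all entries with value at least $p$, and call the remaining sequence $\sigma$. Consecutive entries of $\rho_q$ differ by $F_{\nu-1}$ or $F_{\nu-2}$, while $q-p<F_{\nu-2}$. So no two consecutive entries are deleted. Entries at distance $\ell$ in $\sigma$ were therefore at distance at most $2\ell$ in $\rho_q$, and (a) applies. ∎

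We also use a spacing estimate. Let $f(r)=\lfloor r/2\rfloor!\,\lceil r/2\rceil!$ for $r\ge1$. If the real numbers $x_0,\dots,x_r$ are pairwise at least $a/r$ apart, then
$$\prod_{m=1}^r|x_0-x_m|\ge(a/r)^rf(r)\ge(r+1)\Big(\frac a{2e}\Big)^r. \tag{7}$$
The first inequality follows by ordering the points on each side of $x_0$. The second follows from $f(r)\ge\Gamma(r/2+1)^2\ge\pi r\,(r/2e)^r$.

A bounded window may hold fewer than $n$ commensurate levels. We then reuse each level with a small shift. Let $\sigma:\mathbb Z\to\{0,\dots,p-1\}$ be any $p$-periodic map that is bijective on each period. Let $0<\eta<\delta$, and let $q$ be the least Fibonacci number with $q\ge\max(3,\lceil n/p\rceil)$. Our spectrum is
$$\lambda_k=\delta\,\sigma(k)+\frac{\eta}{q}\,\rho_q\Big(\Big\lfloor\frac{k-1}p\Big\rfloor\Big),\qquad k=1,\dots,n. \tag{8}$$
These numbers are distinct. If $|k-m|=bp$ with $b\ge1$, Lemma 2(a) gives $|\lambda_k-\lambda_m|\ge\eta/(3b)$. If $k\not\equiv m\pmod p$, then
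$$|\lambda_k-\lambda_m|\ge D(k,m):=\delta|\sigma(k)-\sigma(m)|-\eta\ge(\delta-\eta)|\sigma(k)-\sigma(m)| .$$

For $p\nmid\ell$ and $0\le r<p$, define
$$g_\ell=\min_kD(k,k+\ell),\qquad G_r=\min_{k,\pm}\prod_{m=1}^rD(k,k\pm m),$$
with $G_0=1$. Set
$$S_0=\sum_{\substack{0\le r,s<p\\ r+s+1\ne p}}(g_{r+s+1}G_rG_s)^{-2},\qquad \Pi=(\delta-\eta)^{p-1}f(p-1),\qquad X=\frac{\eta\,\Pi}{6e}.$$

**Lemma 3.** *If $X>1$, then for every $n$ the spectrum (8) satisfies*
$$S\le\frac{S_0+p\,(2eX)^{-2}}{(1-X^{-2})^2}. \tag{9}$$

*Proof.* By (7), the product of $D(k,m)$ over one representative $m$ of each residue class other than that of $k$ is at least $\Pi$.

Fix $j$, and write $k-j-1=bp+r$ and $j-i=cp+s$ with $0\le r,s<p$. The product over $j<m<k$ in (5) has three parts:

- The $r$ factors nearest to $k$ contribute at least $G_r$.
- The remaining factors with $m\not\equiv k$ cover each other residue class $b$ times, and contribute at least $\Pi^b$.
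- The $b$ factors with $m\equiv k$ involve $b+1$ levels that are pairwise at least $\eta/(3b)$ apart. By (7) they contribute at least $(b+1)(\eta/6e)^b$.

The last two parts together give at least $(b+1)X^b$. In the same way, the product over $i<m\le j$ consists of its $s$ nearest factors, which give at least $G_s$, and a remainder of at least $(c+1)X^c$.

If $r+s+1\ne p$, then $k-i\equiv r+s+1\not\equiv0\pmod p$, and
$$T_{ijk}\ge g_{r+s+1}G_rG_s\,X^{b+c}.$$

If $r+s+1=p$, then $k-i=(b+c+1)p$ and $\sigma(k)=\sigma(i)$. The $r$ factors nearest to $k$ and the $s$ factors nearest to $i$ together cover every other residue class once, so their product is at least $\Pi$. Hence
$$T_{ijk}\ge\frac{\eta\,\Pi\,(b+1)(c+1)}{3(b+c+1)}\,X^{b+c}\ge2eX\cdot X^{b+c}.$$
There are $p$ pairs $(r,s)$ of this second kind. Summing $T_{ijk}^{-2}$ over $r,s$ and over $b,c\ge0$ gives (9). ∎

### 2.5 Image transfer protocol

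The array is designed once, independently of the image.

1. Choose $p,\sigma,\delta,\eta$ as in Sec. 3, and form the levels (8).
2. Iterate $z\mapsto\Phi(z)$ from $z=0$. The limit gives the weights (6).
3. Read off $v_1,\dots,v_n$ from the three-term recurrence of the orthonormal polynomials, and assign the energies (2).
4. Send the encoded image through the array once and record the magnitudes.

No averaging, permutation or post-processing is needed.

### 2.6 Similarity measures

Write $|\mathbf U\psi|$ for the vector of output magnitudes. We use the worst-case relative error
$$\mathcal E=\max_\psi\big\|\,|\mathbf U\psi|-\psi\,\big\|,$$
where $\psi$ ranges over all encoded images. The triangle inequality gives $\mathcal E\le\|\mathbf U-e^{\mathrm i\varphi}\|$ for any $\varphi$.

This error controls both measures used in [4]. The magnitude overlap, or Bhattacharyya coefficient, is the scalar product of the unit vectors $\psi$ and $|\mathbf U\psi|$. Therefore
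$$\mathcal B\ge1-\mathcal E^2/2. \tag{10}$$

The SSIM [19] of two windows $x,y$ with means $\mu_x,\mu_y$ equals $(1-\alpha)(1-\beta)$, where
$$\alpha=\frac{(\mu_x-\mu_y)^2}{\mu_x^2+\mu_y^2+C_1},\qquad\beta=\frac{\operatorname{Var}(x-y)}{\operatorname{Var}x+\operatorname{Var}y+C_2}.$$
The standard constants are $C_1=2.55^2$ and $C_2=9C_1$. So $1-\mathrm{SSIM}\le\alpha+\beta$ is at most the mean square error in the window divided by $C_1$.

For $n\ge11$ we average over the $(n-10)^2$ standard $11\times11$ windows. Each pixel has total weight at most one, and the total squared error is at most $(255\,n\,\mathcal E)^2$. The mean SSIM therefore obeys
$$\mathrm{SSIM}\ge1-10^4\,\mathcal E^2\,\frac{n^2}{(n-10)^2}. \tag{11}$$

## 3. Results & Discussion

We begin with the parameters of [4].

**Theorem 1.** *Let $d=20J$ and $n\ge2$.*

*(a) There are energies in (1) for which $\|\mathbf U-e^{\mathrm i\varphi}\|<9\times10^{-4}$ at $t=10/J$, for some phase $\varphi$. Every image then has $\mathcal B>1-5\times10^{-7}$. For $n=150$, every image has $\mathrm{SSIM}>0.99$.*

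*(b) There are energies in (1) for which $\mathbf U=e^{\mathrm i\varphi}$ exactly, at a length $t\le\max(150,5n)/J$.*

*Proof.* Take $p=17$, $\sigma(k)=7k\bmod17$, $\delta=\pi/5$ and $\eta\le\delta/5$. The difference $|\sigma(k+\ell)-\sigma(k)|$ is at least the distance from $7\ell$ to $17\mathbb Z$. This gives the following bounds.

| $\ell$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| distance from $7\ell$ to $17\mathbb Z$ | 7 | 3 | 4 | 6 | 1 | 8 | 2 | 5 |
| lower bound on $g_\ell$ | 4.27 | 1.75 | 2.38 | 3.64 | 0.50 | 4.90 | 1.13 | 3.01 |

The other values follow from $g_{17-\ell}=g_{17+\ell}=g_\ell$. Since $G_r\ge g_1\cdots g_r$, the numbers $G_1,\dots,G_5$ are at least $4.27,\ 7.47,\ 17.7,\ 64,\ 32$, and $G_r\ge150$ for $6\le r\le16$. With $u_r=G_r^{-2}$ we get
$$u_1\le0.055,\qquad u_2\le0.018,\qquad u_3\le0.0032,\qquad u_*:=\sum_{r=4}^{16}u_r\le0.0018 .$$
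We separate the terms of $S_0$ with $r+s=0,1,2,3$ and use $g_\ell\ge\frac12$ in the rest:
$$\begin{aligned}S_0&\le\frac1{g_1^2}+\frac{2u_1}{g_2^2}+\frac{2u_2+u_1^2}{g_3^2}+\frac{2u_3+2u_1u_2}{g_4^2}+4\big[2u_*+2u_1(u_3+u_*)+(u_2+u_3+u_*)^2\big]\\&\le0.055+0.036+0.007+0.001+0.019=0.118 .\end{aligned}$$

Next, $X=\eta(\delta-\eta)^{16}(8!)^2/(6e)$, and $\delta^{17}(8!)^2>6.02\times10^5$. This gives $X>5.25$ for $\eta=\delta/7000$ and $X>200$ for $\eta=\delta/5$. In both cases (9) yields
$$S\le(0.118+0.021)\times1.077<0.15,$$
so Lemma 1 applies. The levels lie in $[0,L]$ with $L=10.18>16.2\,\delta$. By (3), $|\epsilon_{xy}|<10=d/2$.

For (a), take $\eta=\delta/7000$. Since $\delta=2\pi/t$, the bound (4) gives $\|\mathbf U-e^{\mathrm i\varphi}\|\le2\pi/7000<9\times10^{-4}$. The remaining claims follow from (10) and (11).

For (b), take $\eta=\delta/5$. Every level is a multiple of $\delta/(5q)$, so the transfer is exact at $t=2\pi\cdot5q/\delta=50q$. Either $q=3$, or the preceding Fibonacci number is less than $n/17$ and $q<\frac53\cdot\frac n{17}$. Hence $t\le\max(150,5n)$. ∎

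Part (a) uses the same model, window and length as [4]. It replaces an SSIM near $0.8$ from 100 transmissions by an SSIM above $0.99$ from one. The root-mean-square error is below a quarter of a grey level for every image and every $n$. Because the bound is in operator norm, it also covers phases and entanglement with an external system, which averaging magnitudes discards.

For wider windows the construction works at all lengths $t\ge200/d$.

**Theorem 2.** *Let $d\ge100J$, $dt\ge200$ and $p=\lfloor dt/4\pi\rfloor$. For every $n\ge2$ there are energies in (1) and a phase $\varphi$ with*
$$\|\mathbf U-e^{\mathrm i\varphi}\|\le(20J/d)^p .$$
*If $n\le p$, then $\mathbf U=e^{\mathrm i\varphi}$ exactly.*

*Proof.* Take $\delta=2\pi/t$, $\eta=(20/d)^p/t$, and $\sigma$ from Lemma 2(b). Then
$$p\ge15,\qquad p\delta\le d/2<(p+1)\delta,\qquad\eta<\delta/100 .$$
Put $K=(\delta-\eta)p/(12e)$. We have $K\ge0.99\cdot\frac{15}{16}\cdot\frac{50}{12e}>1.4$.

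Lemma 2(b) gives $g_\ell\ge2eK/\ell$. Together with (7), it also gives $G_r\ge(r+1)K^r$. Since $r+s+1\le(r+1)(s+1)$, it follows that $g_{r+s+1}G_rG_s\ge2eK^{r+s+1}$. Thus
$$S_0\le(2e)^{-2}(K-K^{-1})^{-2}<0.072 .$$

We also have $(\delta-\eta)(p-1)/(2e)\ge0.99\cdot\frac{14}{16}\cdot\frac d{4e}>d/13$, so (7) gives $\Pi\ge p\,(d/13)^{p-1}$. Using $dt<4\pi(p+1)$,
$$X\ge\Big(\frac{20}{13}\Big)^p\frac{13\,p}{24\pi e\,(p+1)}\ge\frac1{17}\Big(\frac{20}{13}\Big)^p\ge p .$$
The last inequality holds at $p=15$, where $(20/13)^{15}>600$, and then by induction.

Now (9) gives $S<0.08$, so Lemma 1 applies. The levels lie in $[0,d/2]$, so (3) with $L=d/2$ shows that the energies fit the window. The error bound is (4). If $n\le p$, the shift in (8) is $\eta\rho_q(0)/q=0$. All levels are then multiples of $2\pi/t$, and the transfer is exact. ∎

The next result limits all choices of energies, including those not of the form (2). Its first part is the familiar count of eigenvalues against graph distance, used for quantum walks in [20]. Its second part makes that count quantitative.

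**Theorem 3.** *Let $W=d+8J$ and $t>0$, and take any energies in (1).*

*(a) If $\mathcal E=0$, then $t\ge4\pi(n-1)/W$.*

*(b) If $Wt\ge4\pi$ and $m:=\lfloor Wt/2\pi\rfloor+2\le2n-2$, then $\mathcal E\ge2(J/W)^m$.*

*Proof.* Let $|o\rangle$ be the image consisting of one corner pixel, and let $\varphi$ be the phase of $\langle o|\mathbf U|o\rangle$. The error for this image equals $\|(\mathbf U-e^{\mathrm i\varphi})|o\rangle\|$, so this norm is at most $\mathcal E$. The spectrum of $\mathbf H$ lies in $I=[-W/2,W/2]$. The solutions of $e^{-\mathrm iEt}=e^{\mathrm i\varphi}$ form a progression $\Lambda$ with spacing $\delta=2\pi/t$.

Let $Q$ be a monic polynomial of degree $r\le2n-2$. There is a site $l$ at graph distance $r$ from the corner. Only shortest paths contribute to $\langle l|Q(\mathbf H)|o\rangle$, and each contributes $J^r$. Hence
$$\|Q(\mathbf H)|o\rangle\|\ge J^r. \tag{12}$$

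(a) If $\mathcal E=0$, then $|o\rangle$ is a combination of eigenvectors with eigenvalues in $\Lambda\cap I$. It is therefore annihilated by $Q(\mathbf H)$ for a monic $Q$ of degree at most $W/\delta+1$. By (12), $W/\delta+1\ge2n-1$.

(b) Choose $m$ consecutive points $E_1<\dots<E_m$ of $\Lambda$ that include all those within $\delta/2$ of $I$. Put $Q(E)=\prod_b(E-E_b)$. For $E\in I$, let $E_a$ be the nearest of these points, so that $|E-E_a|\le\delta/2$. Then
$$|e^{-\mathrm iEt}-e^{\mathrm i\varphi}|\ge\frac{4|E-E_a|}\delta,\qquad\prod_{b\ne a}|E-E_b|\le\delta^{m-1}\prod_{b\ne a}(|a-b|+1)\le\delta^{m-1}m!\,.$$
So $|Q(E)|\le\frac14\delta^mm!\,|e^{-\mathrm iEt}-e^{\mathrm i\varphi}|$ on $I$. The spectral theorem and (12) give $J^m\le\frac14\delta^mm!\,\mathcal E$. Finally, $m!\le2(m/2)^m$ and $m\delta\le W+2\delta\le2W$, which proves (b). ∎

Part (a) also holds for AIT and CAIT with any number of samples. An average of magnitudes at most one can equal one only if every sample returns the pixel exactly.

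Let $t_*$ be the shortest length at which exact transfer is possible. For $d\ge100J$ and $n\ge16$, Theorems 2 and 3 give
$$\frac{4\pi(n-1)}{d+8J}\le t_*\le\frac{4\pi n}{d}.$$
For $d=20J$ and $n=150$, Theorem 3 and the proof of Theorem 1(b) give $66/J<t_*\le650/J$. So exact transfer is impossible at the length $10/J$ used in [4], and some error in Theorem 1(a) is unavoidable.

Below the exact length, let $\mathcal E_*$ be the smallest error over all energies. Under the hypotheses of Theorems 2 and 3(b),
$$\Big\lfloor\frac{dt}{4\pi}\Big\rfloor\ln\frac d{20J}\ \le\ \ln\frac1{\mathcal E_*}\ \le\ \Big(\frac{Wt}{2\pi}+2\Big)\ln\frac WJ .$$
The ratio of the two bounds tends to two as $d/J$ and $dt$ grow. With designed energies, a longer array thus transfers the image exponentially better.

These gains require accurate fabrication. By Duhamel's formula, errors of at most $\kappa$ in the energies and $\kappa'$ in the couplings add at most $(\kappa+4\kappa')t$ to $\mathcal E$. A length error $\Delta t$ adds at most $4J|\Delta t|$. None of these bounds depends explicitly on $n$. At $t=10/J$, for example, energies accurate to $10^{-3}J$ add at most $0.01$. Our statements concern the lossless nearest-neighbor model (1), and we do not address the use of disorder for data augmentation proposed in [4]. It remains open to close the factor of two in the exponent and to extend Theorem 2 to windows narrower than $100J$.
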